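\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dimension-free bounds for minimal energies]{Dimension-free bounds for the minimal Riesz and logarithmic energies on Grassmannians and homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the next-order term of the minimal Riesz and logarithmic energies of $N$ points on any compact connected homogeneous submanifold of a Euclidean space, up to constants that depend neither on the manifold, nor on its dimension $d$, nor on $N\geq2$. For $-2<s<d$, this term is governed by the sum of the first $N$ eigenvalues of the kernel. In the logarithmic case the error is at most an absolute constant times $N$. We then evaluate the sum on all real, complex and quaternionic Grassmannians, uniformly in all parameters.
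\end{abstract}

\maketitle

\section{Introduction}

The minimal Riesz energy of $N$ points on a manifold is usually studied with the manifold fixed and $N$ tending to infinity. For Grassmannians this is a serious restriction: they come in families of growing dimension, and $N$ need not be large compared with the dimension. In this paper we obtain estimates that hold for all these spaces and all $N$ at once.

\subsection{Grassmannians and homogeneous manifolds}

By a \emph{homogeneous manifold} we mean a compact connected submanifold $X$ of a Euclidean space, of dimension $d\geq1$, on which a compact group of Euclidean isometries acts transitively. Its invariant probability measure is denoted by $\sigma$, and $V(r)=\sigma\{y:|x-y|<r\}$ for any $x\in X$. Examples include spheres, projective spaces, Stiefel and flag manifolds, and compact connected matrix groups.

Let $\F\in\{\R,\mathbb C,\mathbb H\}$ and $1\leq m\leq n/2$. The Grassmannian $\Gr_{m,n}(\F)$ of $m$-dimensional subspaces of $\F^n$ has dimension $d=m(n-m)\dim_\R\F$. We represent the subspace with orthogonal projector $P$ by the matrix $x=(P-\frac mnI)/\sqrt2$, with the Frobenius norm. Then $|x-y|=(\sum_i\sin^2\theta_i)^{1/2}$, where the $\theta_i$ are the principal angles. This is the chordal distance of \cite{CHS}.

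\subsection{Energies on homogeneous manifolds}

For $-2<s<d$, let
\[
K_s(x,y)=\sgn(s)|x-y|^{-s}\quad(s\neq0),\qquad K_0(x,y)=-\log|x-y|,
\]
and
\[
\calE_s(X,N)=\min_{x_1,\dots,x_N\in X}\sum_{i\neq j}K_s(x_i,x_j),\qquad W_s=\iint K_s\dd\sigma\dd\sigma .
\]
We are interested in the \emph{deficit per point}
\[
D_s(N)=\frac{W_sN^2-\calE_s(X,N)}{N}.
\]
On a fixed sphere and for large $N$, it is classical that
\begin{equation}\label{eq:known}
c_{X,s}N^{s/d}\leq\sgn(s)D_s(N)\leq C_{X,s}N^{s/d}\quad(s\neq0),\qquad \Bigl|D_0(N)-\frac{\log N}{d}\Bigr|\leq C_X;
\end{equation}
see \cite[Chapter 6]{BHS}. For $s\geq0$, these estimates were proved on projective spaces by Anderson, Dostert, Grabner, Matzke and Stepaniuk \cite{ADGMS}, and on $\Gr_{2,4}(\R)$ by Etayo and L\'opez-G\'omez \cite[Theorems 2.2 and 2.3]{ELG}. Recently Beltr\'an, Giannitsi, Hardin and Matzke \cite{BGHM} proved \eqref{eq:known} on every homogeneous manifold for $-2<s<d$, and showed that $\sigma$ is the unique equilibrium measure. In all these results the constants and the threshold for $N$ depend on $X$.

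\subsection{Invariant kernels and their eigenvalues}

Our kernels are Hermitian, invariant under the group, and integrable. Products and powers of kernels are pointwise. The mean $\av f=\int f(x,y)\dd\sigma(y)$ does not depend on $x$. We identify $f$ with the compact operator it defines on $L^2(\sigma)$, whose norm satisfies $\|f\|\leq\av{|f|}$ by Schur's test.

We write $f\succeq0$ if this operator is positive semidefinite. In that case $f-\av f\succeq0$, and $\|f\|_{(N)}$ denotes the sum of the $N$ largest eigenvalues. By Ky Fan's principle, it is the maximum of $\tr(A\circ f)$ over all operators $0\preceq A\preceq I$ with $\tr A\leq N$. In particular, it is monotone and subadditive in $f$.

We call $f$ \emph{positive definite} if it is continuous and $f\succeq0$. By Mercer's theorem, we then have $|f|\leq f(x,x)=\tr f$. Examples are
\[
G_t(x,y)=e^{-t|x-y|^2},\qquad g_t(x,y)=\frac1{1+t|x-y|^2}=\frac1t\int_0^\infty G_w(x,y)e^{-w/t}\dd w,
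\]
and all positive powers of $g_t$, which are also mixtures of Gaussians.

Given points $x_1,\dots,x_N$, we put
\[
\delta(f)=N\av f-\frac1N\sum_{i\neq j}f(x_i,x_j).
\]
Thus $\delta(1)=1$, and $D_s(N)$ is the maximum of $\delta(K_s)$ over all configurations. For continuous $f$,
\begin{equation}\label{eq:delta}
\delta(f)=f(x,x)-\frac1N\sum_{i,j}\bigl(f(x_i,x_j)-\av f\bigr).
\end{equation}

\begin{lemma}\label{lem:kernels}
The following statements hold.
\begin{enumerate}
\item[(a)] If $f$ and $h$ are positive definite, so is $fh$, and $\|fh\|\leq\|f\|\tr h$.
\item[(b)] If $f\succeq0$ is real, and $h$ is positive definite with $\tr h\leq1$ and $\|h\|\leq1/N$, then $0\leq N\av{fh}\leq\|f\|_{(N)}$.
\item[(c)] Let $f$ be real and positive definite, and let $M\geq1$. Then $f=a+b$, where $a$ and $b$ are real and positive definite, $\operatorname{rank}a<M$, $\tr a\leq\|f\|_{(M)}$ and $\|b\|\leq(\tr b)/M$.
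\item[(d)] If $f=f_1+f_2\succeq0$, with $f_1$ positive definite and $f_2\geq0$ pointwise, then both $\|f\|_{(N)}$ and $\delta(f)$ are at most $\tr f_1+N\av{f_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $h(x,y)=\sum_j\varphi_j(x)\overline{\varphi_j(y)}$ with $\sum_j|\varphi_j|^2=\tr h$. The quadratic form of $fh$ at $\psi$ is the sum of those of $f$ at $\overline{\varphi_j}\psi$. Part (b) is Ky Fan's principle with $A=Nh$. For (c), let $\lambda_M$ be the $M$th largest eigenvalue of $f$, and obtain $b$ by replacing each eigenvalue $\lambda$ by $\min(\lambda,\lambda_M)$. Part (d) follows from Ky Fan's principle, Schur's test and \eqref{eq:delta}.
\end{proof}

\subsection{Notation}

Fix $\varepsilon\in(0,1)$; we always assume $s\geq-2+\varepsilon$. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend at most on $\varepsilon$. They never depend on $X$, $N$ or $s$, and they are absolute when $s\geq0$.

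\section{Main results}

The constant functions are eigenfunctions of $K_s$, with eigenvalue $\mu_1=W_s$. Let $\mu_2\geq\mu_3\geq\dots\geq0$ be the eigenvalues of $K_s$ on the functions of mean zero, counted with multiplicity, and set
\[
T_s(N)=\mu_1+\dots+\mu_N .
\]
Our first two results state that this sum determines the next-order term.

\begin{theorem}\label{thm:riesz}
There is a constant $C$, depending only on $\varepsilon$, such that
\[
C^{-|s|}\leq\frac{W_sN^2-\calE_s(X,N)}{N\,T_s(N)}\leq C^{|s|}
\]
for every homogeneous manifold $X$, every $N\geq2$ and every nonzero $s\in[-2+\varepsilon,d)$. For $s>0$ the quotient is also at least $1/20$.
\end{theorem}

\begin{theorem}\label{thm:log}
There is an absolute constant $C$ such that, for every homogeneous manifold $X$ and every $N\geq2$,
\[
\bigl|\calE_0(X,N)-W_0N^2+N\,T_0(N)\bigr|\leq CN .
\]
\end{theorem}

On Grassmannians the answer can be made explicit.

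\begin{theorem}\label{thm:grass}
Let $X=\Gr_{m,n}(\F)$ with $1\leq m\leq n/2$, let $N\geq2$, and put
\[
\kappa=\frac{d\,(N^{2/d}-1)}{\log(2+d/\log N)},\qquad \Lambda_s=\frac1m\Bigl(1+\frac{\kappa}{1+|s|}\Bigr).
\]
Then, with an absolute implied constant,
\[
\calE_0(X,N)=W_0N^2-\frac N2\log\Lambda_0+O(N).
\]
For every nonzero $s\in[-2+\varepsilon,d)$ we have
\[
\calE_s(X,N)=W_sN^2-\sgn(s)\,\frac{d}{d-s}\,N\,(\vartheta\Lambda_s)^{s/2}
\]
for some $\vartheta\in[C^{-1},C]$, where $C$ depends only on $\varepsilon$.
\end{theorem}

On $\Gr_{2,4}(\R)$ we have $\kappa\asymp\sqrt N$, and we recover \cite[Theorems 2.2 and 2.3]{ELG}. For any fixed $X$, Theorems \ref{thm:riesz} and \ref{thm:log} give back \eqref{eq:known}; see Remark \ref{rem:fixed}. For $N\geq2^d$, Theorem \ref{thm:grass} reads
\begin{equation}\label{eq:largeN}
\calE_0(\Gr_{m,n}(\F),N)=W_0N^2-\frac1dN\log N-\frac12N\log n+O(N).
\end{equation}
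The random configurations used in \cite{ADGMS,BGHM,ELG} cannot give this: the expected energies of jittered sampling and of the harmonic ensemble exceed \eqref{eq:largeN} by at least $\frac12N\log d-CN$ (Remark \ref{rem:dpp}).

\begin{remark}
The form of Theorem \ref{thm:riesz} is optimal in three respects. Exponential growth in $s$ of the upper bound is necessary (Remark \ref{rem:sharp}). One cannot take $\varepsilon=0$, since on the unit circle $D_s(2)\to0$ and $T_s(2)\to-1$ as $s\to-2$. Finally, connectedness cannot be dropped, as the two circles in \cite[Remark 4.7]{BGHM} show. On the other hand, we do not optimize $C$, so we do not improve the explicit asymptotic constants of \cite{ELG} for $\Gr_{2,4}(\R)$. Nor do we treat $s\geq d$, where $W_s=\infty$.
\end{remark}

The lower bounds for the energy rest on Lemma \ref{lem:kernels}(d), which is the usual linear programming bound \cite[Chapter 5]{BHS}. The new point is to build the auxiliary kernels from the spectral truncation in Lemma \ref{lem:kernels}(c). For the upper bounds we use two random constructions. In the first, half of the points react to the positions of the other half. The second combines jittered sampling with repeated halving by the Gram--Schmidt walk \cite{BDGL,HSSZ}.

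Several related ideas come from numerical integration. Repeated halving is the basis of kernel thinning \cite{DM}, and was analysed through low-rank approximation in \cite{CGSDM}. Eigenvalue tails bound the error of weighted kernel quadrature in \cite{HOL}, and squares of kernels give lower bounds in \cite{HKNV}. An earlier dimension-free phenomenon, similar in spirit to Theorem \ref{thm:log}, is the boundedness of the minimal height of flat tori of volume one \cite{SS}.

\subsection{Structure of the paper}

Section \ref{sec:scale} introduces the scale at which we split the kernels. Section \ref{sec:lower} contains the lower bounds for the energy. Section \ref{sec:upper} contains the upper bounds and completes the proofs of Theorems \ref{thm:riesz} and \ref{thm:log}. Theorem \ref{thm:grass} is proved in Section \ref{sec:grass}. The proofs of two auxiliary lemmas are deferred to Section \ref{sec:aux}.

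\section{The spectral scale}\label{sec:scale}

For $M\geq2$, the function $t\mapsto\|g_t\|_{(M)}$ is continuous, equals $1$ at $t=0$, and tends to $0$ as $t\to\infty$. We define
\[
\tau_M=\min\{t>0:\|g_t\|_{(M)}=1/2\},
\]
which is nondecreasing in $M$. Let $g_t=a+b$ be the decomposition of Lemma \ref{lem:kernels}(c), and put $\beta_M(t)=\tr b$. This number is positive, since $g_t$ has infinite rank, and $\beta_M(\tau_M)\geq1/2$.

\subsection{A splitting lemma}

Connectedness gives
\begin{equation}\label{eq:growth}
V(r)\leq\frac{3r}{\rho}V(\rho),\qquad 0<r\leq\rho\leq\diam X .
\end{equation}
Indeed, there are points at distances $0,2r,4r,\dots$ from any given point. So a ball of radius $\rho$ contains $\lfloor(\rho/r+1)/2\rfloor\geq\rho/(3r)$ disjoint balls of radius $r$.

The next lemma plays the role of the Kolmogorov--Rogozin inequality for concentration functions.

\begin{lemma}\label{lem:split}
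Let $M\geq2$, $0<t\leq u$ and $\beta=\beta_M(t)$. Then $g_u=f_1+f_2$, where $f_1$ is positive definite and
\[
\tr f_1\leq\frac{2t}{\beta u},\qquad M\av{f_2}\leq6\pi\Bigl(\frac t{\beta u}\Bigr)^{1/2}.
\]
Moreover, $0\leq f_2\leq hg_u$ for a kernel $h$ with $0\leq h\leq1$ and $\av h\leq1/M$.
\end{lemma}

\begin{proof}
Write $g_t=a+b$ as above, and let $\theta=t/u$ and $\theta'=1-\theta$. Since $|a|\leq1-\beta$, the kernel $(1-\theta'a)^{-1}=\sum_j(\theta'a)^j$ is positive definite and bounded by $1/\beta$. Hence $q=\theta'b/(1-\theta'a)$ is positive definite, and $|q|\leq|b|/\beta\leq1$. We have $g_u=\theta g_t/(1-\theta'g_t)$ and $1-q=(1-\theta'g_t)/(1-\theta'a)$. Set
\[
f_1=(1-q^2)g_u=\frac{\theta g_t(1+q)}{1-\theta'a},\qquad f_2=q^2g_u,\qquad h=\frac{b^2}{\beta^2}.
\]
Then $f_1$ is positive definite with $\tr f_1\leq2\theta/\beta$, and $\av h\leq\|b\|\tr b/\beta^2\leq1/M$.

Let $\rho=\frac12(\beta/t)^{1/2}$. If $|x-y|<\rho$, then $b=g_t-a\geq\beta-t\rho^2=3\beta/4$. It follows that $V(\rho)\leq16/(9M)<1$, and in particular $\rho\leq\diam X$. The integral of $h(x,\cdot)$ over the ball of radius $r$ about $x$ is therefore at most $6r/(\rho M)$: use \eqref{eq:growth} if $r\leq\rho$, and $\av h\leq1/M$ otherwise. Integrating by parts,
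\[
\av{hg_u}\leq\frac6{\rho M}\int_0^\infty\frac{\dd r}{1+ur^2}=\frac{6\pi}M\Bigl(\frac t{\beta u}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:scale}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\beta_M(t)\lesssim t/\tau_M$ for $M\geq2$ and $t>0$.
\item[(b)] $\tau_N\lesssim(N/M)^2\tau_M$ for $N\geq M\geq2$.
\item[(c)] $\tau_2\lesssim(\diam X)^{-2}$.
\item[(d)] For every $N\geq2$ there are an integer $M\in[2,N]$ and $r>0$ such that $\tau_M\gtrsim\tau_N$, $V(r)\geq1/N$ and $Mr^2\tau_N\lesssim N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We combine Lemmas \ref{lem:split} and \ref{lem:kernels}(d).

Part (a) is trivial if $t>\tau_M$. Otherwise, take $u=\tau_M$. Then $z=t/(\beta_M(t)\tau_M)$ satisfies $1/2\leq2z+6\pi\sqrt z$, so $z\gtrsim1$.

For (b), take $t=\tau_M$ and $u=\tau_N$ to get $1/2=\|g_u\|_{(N)}\lesssim(N/M)(\tau_M/\tau_N)^{1/2}$.

For (c), \eqref{eq:growth} gives $V(r)\leq3r/\diam X$, whence $1/2\leq2\av{g_{\tau_2}}\lesssim\tau_2^{-1/2}/\diam X$.

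For (d), if $\tau_2>\tau_N/16$ we take $M=2$ and $r=2\diam X$, and use (c). Otherwise, let $M<N$ be the largest integer with $\tau_M\leq\tau_N/16$. By (b), $\tau_M\gtrsim\tau_{M+1}>\tau_N/16$. With $t=\tau_M$, $u=\tau_N$ and $r_0^2=8N/(Mu)$,
\[
\frac12\leq\frac14+N\av{hg_u}\leq\frac14+NV(r_0)+\frac N{Mur_0^2}.
\]
Thus $V(r_0)\geq1/(8N)$, and $r=24r_0$ satisfies $V(r)\geq1/N$ by \eqref{eq:growth}.
\end{proof}

\subsection{Long-range and short-range parts}

In this subsection $-2+\varepsilon\leq s\leq1/2$. For $\tau>0$, put
\[
c_s=\frac{|\sin(\pi s/2)|}\pi,\quad A(\tau)=\frac{2c_s}s\tau^{s/2}\quad(s\neq0),\qquad c_0=\frac12,\quad A(\tau)=\frac12\log\tau\quad(s=0).
\]
Euler's beta integral, or direct integration if $s=0$, gives
\begin{equation}\label{eq:LS}
K_s=A(\tau)+c_s(L_\tau+S_\tau),
\end{equation}
where
\[
L_\tau=\int_0^\tau(g_t-1)t^{s/2-1}\dd t,\qquad S_\tau=\int_\tau^\infty g_t\,t^{s/2-1}\dd t .
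\]
The kernel $L_\tau$ is continuous and vanishes on the diagonal. So $\tilde L_\tau=L_\tau-\av{L_\tau}$ is positive definite with trace $-\av{L_\tau}$.

\begin{lemma}\label{lem:LS}
Let $M,N\geq2$.
\begin{enumerate}
\item[(a)] If $\tau\geq\tau_N$, then $S_\tau=S'+S''$, where $S'$ is positive definite, $S''\geq0$ and $\tr S'+N\av{S''}\lesssim(\tau_N/\tau)^{1/2}\tau^{s/2}$.
\item[(b)] For every $\tau>0$, we have $\tr\tilde L_\tau-\|\tilde L_\tau\|_{(M-1)}\lesssim\tau^{1+s/2}/\tau_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:split} with $M=N$ and $t=\tau_N$. It gives $\tr f_1+N\av{f_2}\lesssim(\tau_N/u)^{1/2}$, and we integrate against $u^{s/2-1}$ over $u\geq\tau$.

For (b), let $\tilde g_t=g_t-\av{g_t}$. We claim that, for every real $z\in(0,M]$, there is a subspace of dimension at most $z$ on whose orthogonal complement $\tilde g_t$ has trace $\lesssim(M/z)^2t/\tau_M$. If $z\geq2$, take the range of $a$ in the decomposition of $g_t$ with parameter $\lfloor z\rfloor$, and use Proposition \ref{prop:scale}(a),(b). If $z<2$, take the zero subspace, since $\tr\tilde g_t\leq t(\diam X)^2\lesssim t/\tau_2\lesssim M^2t/\tau_M$.

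Let $t_l=2^{-l}\tau$. Comparing the densities of the Gaussian mixtures shows that $g_t\preceq2g_{t_l}$ for $t_l/2\leq t\leq t_l$. Hence $\tilde L_\tau\preceq C\sum_{l\geq0}t_l^{s/2}\tilde g_{t_l}$. Apply the claim to $t_l$ with $z_l=\frac12(1-2^{-\varepsilon/8})2^{-\varepsilon l/8}M$. The resulting subspaces span a space of dimension at most $M/2\leq M-1$. On its orthogonal complement, the trace of $\tilde L_\tau$ is
\[
\lesssim\frac{\tau^{1+s/2}}{\tau_M}\sum_{l\geq0}2^{-l(1+s/2-\varepsilon/4)}\lesssim\frac{\tau^{1+s/2}}{\tau_M}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:T}
For $-2+\varepsilon\leq s\leq1/2$, $N\geq2$ and $\tau\geq\tau_N$,
\begin{equation}\label{eq:two-sided}
A(\tau_N)-Cc_s\tau_N^{s/2}\leq T_s(N)\leq A(\tau)+Cc_s(\tau_N/\tau)^{1/2}\tau^{s/2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $T_s(N)=W_s+\|K_s-W_s\|_{(N-1)}$, so \eqref{eq:LS} gives
\[
\frac{T_s(N)-A(\tau)}{c_s}=-\tr\tilde L_\tau+\av{S_\tau}+\bigl\|\tilde L_\tau+S_\tau-\av{S_\tau}\bigr\|_{(N-1)}.
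\]
The right-hand side lies between $\|\tilde L_\tau\|_{(N-1)}-\tr\tilde L_\tau$ and $\|S_\tau\|_{(N)}$. The lower bound now follows from Lemma \ref{lem:LS}(b) with $M=N$ and $\tau=\tau_N$. The upper bound follows from Lemmas \ref{lem:LS}(a) and \ref{lem:kernels}(d).
\end{proof}

\section{Lower bounds for the energy}\label{sec:lower}

\begin{proposition}\label{prop:lower-small}
For $-2+\varepsilon\leq s\leq1/2$, the upper bound in \eqref{eq:two-sided} also holds for $D_s(N)$.
\end{proposition}

\begin{proof}
For every configuration, $\delta(L_\tau)\leq0$ by \eqref{eq:delta}, and $\delta(S_\tau)\lesssim(\tau_N/\tau)^{1/2}\tau^{s/2}$ by Lemmas \ref{lem:LS}(a) and \ref{lem:kernels}(d). Now use \eqref{eq:LS}.
\end{proof}

For $s>0$ we have $K_s\succeq0$, and $W_s$ is its largest eigenvalue by Schur's test. Thus $T_s(N)=\|K_s\|_{(N)}$. In this range we write $\gamma=s/2$ and $\alpha_j=(\gamma)_j/j!$, so that $(1-z)^{-\gamma}=\sum_{j\geq0}\alpha_jz^j$.

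\begin{proposition}\label{prop:lower-pos}
For $0<s<d$ and $N\geq2$, we have $D_s(N)\leq18\cdot64^{\lceil s\rceil}\,T_s(N)$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil s\rceil$, $B=4^\ell$ and $T=T_s(N)$. Since $\gamma\leq\ell$ and $\binom{2\ell}\ell\leq B$,
\begin{equation}\label{eq:alpha}
\alpha_{j+\ell}\leq B\alpha_j,\qquad \alpha_0+\dots+\alpha_{\ell-1}\leq B .
\end{equation}
Define $\tau$ by $\tau^\gamma=4BT$, and let $g=g_\tau$. Then
\[
K_s=\tau^\gamma g^\gamma(1-g)^{-\gamma}=\tau^\gamma\sum_{j\geq0}\alpha_jg^{\gamma+j}.
\]
In particular $\tau^\gamma g^\gamma\preceq K_s$, so $\|g^\gamma\|_{(N)}\leq1/(4B)$. Write $g^\gamma=a+b$ as in Lemma \ref{lem:kernels}(c), with $M=N$. Then
\[
g^\ell=f+h,\qquad f=g^{\ell-s}(a^2+2ab),\qquad h=g^{\ell-s}b^2 .
\]
Both $f$ and $h$ are positive definite, and $\tr f\leq2\tr a\leq1/(2B)$. Moreover $h\geq0$, $\tr h\leq1$ and $\|h\|\leq1/N$, so $N\av{hK_s}\leq T$ by Lemma \ref{lem:kernels}(b).

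For $j\geq\ell$, let $k$ be the largest odd integer with $k\ell\leq j$. The kernel $g^{\gamma+j-k\ell}f^k$ is positive definite. Since $k$ is odd and $f\leq g^\ell$, factoring $g^{k\ell}-f^k$ gives
\[
0\leq g^{\gamma+j}-g^{\gamma+j-k\ell}f^k\leq h\sum_{i=1}^k(2B)^{1-i}g^{\gamma+j-i\ell}.
\]
By Lemma \ref{lem:kernels}(d), every configuration satisfies
\[
\delta(g^{\gamma+j})\leq(2B)^{1-\lfloor j/\ell\rfloor}+N\sum_{1\leq i\leq j/\ell}(2B)^{1-i}\av{hg^{\gamma+j-i\ell}}.
\]
This also holds for $j<\ell$, as the left-hand side is at most $1$. Multiplying by $\tau^\gamma\alpha_j$, summing over $j$ and using \eqref{eq:alpha}, we obtain
\[
\delta(K_s)\leq4B^2\tau^\gamma+2BN\av{hK_s}\leq(16B^3+2B)T.\qedhere
\]
\end{proof}

\section{Upper bounds using random configurations}\label{sec:upper}

\subsection{Sampling in two stages}

\begin{proposition}\label{prop:upper-pos}
For $0<s<d$ and $N\geq2$, we have $D_s(N)\geq T_s(N)/20$.
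\end{proposition}

\begin{proof}
Let $f=K_s-W_s$ and $T'=\|f\|_{(N)}$. It suffices to find a random configuration whose expected $f$-energy is at most $-NT'/20$, for then $D_s(N)\geq W_s+T'/20$.

Let $Na$ be the kernel of the operator that equals the identity on the eigenspaces of $f$ with eigenvalue greater than $\mu_{N+1}$, a multiple of the identity on that of $\mu_{N+1}$, and zero elsewhere, the multiple being chosen so that the trace is $N$. Finite-dimensional invariant subspaces consist of continuous functions. Hence $a$ is real and positive definite, with $\tr a=1$, $\|a\|\leq1/N$ and $N\av{fa}=T'$. By Lemma \ref{lem:kernels}, $\|a^j\|\leq1/N$ and $0\leq N\av{fa^j}\leq T'$ for all $j\geq1$. Therefore
\begin{equation}\label{eq:sin}
N\av{f\sin a}\geq\Bigl(1-\frac1{3!}-\frac1{7!}-\dotsb\Bigr)T'\geq\frac45T'.
\end{equation}
Let $n_1=\lceil N/2\rceil$, $n_2=\lfloor N/2\rfloor$ and $\chi=\int e^{ia(x,y)}\dd\sigma(x)$. Then $|\chi|\geq1-\av{a^2}/2\geq1-1/(2N)$, so $|\chi|^{n_1-1}\geq3/4$. Choose $x_1,\dots,x_{n_1}$ independently with law $\sigma$, and put
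\[
Z(y)=\Bigl(\frac{\bar\chi}{|\chi|}\Bigr)^{n_1-1}\prod_{j=1}^{n_1}e^{ia(x_j,y)},\qquad \psi=\operatorname{Im}Z .
\]
Given these points, choose the other $n_2$ points independently with probability density $1-\frac25(\psi-\int\psi\dd\sigma)$.

Recall that $f$ annihilates constants. Pairs within the first group thus contribute zero to the expected $f$-energy. Since $\E[\psi(y)\mid x_1]=|\chi|^{n_1-1}\sin a(x_1,y)$, by \eqref{eq:sin} the mixed pairs contribute
\[
-\frac45n_1n_2|\chi|^{n_1-1}\av{f\sin a}\leq-\frac{12}{25}\,\frac{n_1n_2T'}N .
\]
Pairs within the second group contribute $\frac4{25}n_2(n_2-1)$ times the expected quadratic form of $f$ at $\psi$. As $f\succeq0$ is real, this form is at most the one at $Z$.

To bound the latter, let $U$ be the operator with kernel $e^{ia}-\chi$. It annihilates constants and agrees with $\sum_{j\geq1}(ia)^j/j!$ on their orthogonal complement, so $\|U\|\leq(e-1)/N$. The kernel $b$ of $U\circ U^*$ is positive definite, with $\|b\|\leq3/N^2$ and $\tr b=1-|\chi|^2\leq1/N$. Setting $Q=|\chi|^2+b$, we have $\tr Q=1$ and
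\[
\E\bigl[Z(y)\overline{Z(y')}\bigr]=Q(y,y')^{n_1},\qquad Q^{n_1}-|\chi|^{2n_1}=b\sum_{j<n_1}Q^j|\chi|^{2(n_1-1-j)}.
\]
The last kernel is positive definite, with trace at most $n_1/N$ and norm at most $3n_1/N^2$. By Lemma \ref{lem:kernels}(b), the expected quadratic form of $f$ at $Z$ is at most $3n_1T'/N^2$. Since $n_2\leq N/2$, the second group contributes at most $\frac6{25}n_1n_2T'/N$.

The total is at most $-\frac6{25}n_1n_2T'/N$. This is at most $-NT'/20$, because $n_1n_2\geq2N^2/9$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X=\mathbb S^d$ and $V(r)=1/N$. If $r^{-s}-W_s\geq T'$, the same proof works with $a$ equal to the indicator of $\{|x-y|<r\}$ and with $r^{-s}-W_s$ in place of $T'$. In either case $D_s(N)\geq r^{-s}/20$. Weyl's law for $K_s$ gives
\[
\lim_{N\to\infty}r^sT_s(N)=\frac ds\,\pi^{s-d/2}\,\omega_d^{1-2s/d}\,\frac{\Gamma((d-s)/2)}{\Gamma(s/2)},
\]
where $\omega_d$ is the volume of the unit ball of $\R^d$. For $s=3d/4$ this equals $(16/27)^{d/8+o(d)}$ by Stirling's formula. So $D_s(N)/T_s(N)$ can be exponentially large in $s$.
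\end{remark}

\subsection{Balanced jittered sampling}

\begin{lemma}\label{lem:sampling}
Suppose that $V(r)\geq1/N$. Let $v\colon X\to\R^M$ have mean zero and Lipschitz constant $\lambda$ for the Euclidean distance. Then there are random points $x_1,\dots,x_N\in X$ such that
\begin{enumerate}
\item[(a)] $\E\sum_{i\neq j}f(x_i,x_j)\leq3N^2\av f$ for every kernel $f\geq0$;
\item[(b)] $\E\bigl(\sum_i\varphi(x_i)\bigr)^2\leq3N\int\varphi^2\dd\sigma$ for every real continuous $\varphi$ of mean zero;
\item[(c)] $\E\bigl|\sum_iv(x_i)\bigr|^2\lesssim M\lambda^2r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Section \ref{sec:proof-sampling}.
\end{proof}

\begin{proposition}\label{prop:upper-small}
For $-2+\varepsilon\leq s\leq1/2$, the lower bound in \eqref{eq:two-sided} also holds for $D_s(N)$.
\end{proposition}

\begin{proof}
Let $\tau=\tau_N$, and take $M$ and $r$ from Proposition \ref{prop:scale}(d). Consider the Mercer expansion $\tilde L_\tau(x,y)=\sum_k\varphi_k(x)\varphi_k(y)$, where the $\varphi_k$ are real, orthogonal, of mean zero, and ordered by decreasing norm. The map $v=(\varphi_1,\dots,\varphi_M)$ satisfies
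\[
|v(x)-v(y)|^2\leq-2L_\tau(x,y)\lesssim\tau^{1+s/2}|x-y|^2 .
\]
Take the points of Lemma \ref{lem:sampling}. We apply part (c) to $v$ and part (b) to the $\varphi_k$ with $k>M$. By Lemma \ref{lem:LS}(b),
\[
\E\sum_{i,j}\tilde L_\tau(x_i,x_j)\lesssim Mr^2\tau^{1+s/2}+N\frac{\tau^{1+s/2}}{\tau_M}\lesssim N\tau^{s/2}.
\]
Hence $\E\delta(L_\tau)\geq-C\tau^{s/2}$ by \eqref{eq:delta}.

Now write $S_\tau=S'+S''$ as in Lemma \ref{lem:LS}(a). Lemma \ref{lem:sampling}(b), applied to the Mercer expansion of $S'-\av{S'}$, gives $\E\delta(S')\geq-3\tr S'$. Lemma \ref{lem:sampling}(a) gives $\E\delta(S'')\geq-3N\av{S''}$. Thus $\E\delta(S_\tau)\geq-C\tau^{s/2}$, and \eqref{eq:LS} concludes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:riesz} and \ref{thm:log}}

Let $Y$ denote either $D_s(N)$ or $T_s(N)$. By Propositions \ref{prop:T}, \ref{prop:lower-small} and \ref{prop:upper-small}, $Y$ satisfies \eqref{eq:two-sided} when $s\leq1/2$. Taking $\tau=\tau_N$, we find
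\begin{equation}\label{eq:Y}
Y=\tfrac12\log\tau_N+O(1)\quad(s=0),\qquad Y=\sgn(s)\,\tau_N^{s/2}\bigl(1+O(|s|)\bigr)\quad(0<|s|\leq\tfrac12).
\end{equation}
This proves Theorem \ref{thm:log}. It also gives the two-sided bound of Theorem \ref{thm:riesz} for $|s|\leq s_0$, where $s_0>0$ is a small absolute constant.

For $s\leq-s_0$ we have $c_s\asymp1$ and $A(\tau)\leq-c_s\tau^{s/2}$. Taking $\tau$ to be a large constant multiple of $\tau_N$ in \eqref{eq:two-sided} yields
\begin{equation}\label{eq:Yneg}
-Y\asymp\tau_N^{s/2},
\end{equation}
which settles this range. The range $s\geq s_0$ and the bound $1/20$ follow from Propositions \ref{prop:lower-pos} and \ref{prop:upper-pos}. \qed

\section{Computation of the eigenvalue sums on Grassmannians}\label{sec:grass}

Let $X=\Gr_{m,n}(\F)$. It has diameter $\sqrt m$ and lies on a sphere of radius $R$, where $R^2=m(n-m)/(2n)\in[m/4,m/2]$. The kernel $\xi(x,y)=x\cdot y/R^2$ is positive definite with trace $1$, and $|x-y|^2=2R^2(1-\xi)$. Put
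\[
B_j=\prod_{i=1}^j\Bigl(1+\frac d{2i}\Bigr),\qquad J=\min\{j:B_j\geq N\}.
\]

\subsection{Some preliminary lemmas}

\begin{lemma}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
\item[(a)] $V(r)\geq(2r/(\pi\sqrt m))^d$ for $0<r\leq\pi\sqrt m/2$.
\item[(b)] The polynomials of degree at most $k$, restricted to $X$, form a space of dimension at most $\binom{2d+2k}{2k}$.
\item[(c)] $\av{\xi^{2j}}\leq1/B_j$. Consequently, $\|\xi^j\|_{(N)}\leq\min(1,N/B_{\lfloor j/2\rfloor})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The induced metric on $X$ is the usual symmetric one. It has nonnegative curvature and geodesic diameter $\pi\sqrt m/2$, and the geodesic distance dominates the chordal one. So (a) follows from the Bishop--Gromov inequality.

For (b), write $P=UU^*$, where $U\in\F^{n\times m}$ has at most $2d$ real coordinates.

For (c), the Laplacian $\Delta x$ of the position vector is a traceless Hermitian matrix fixed by the stabilizer of $x$, and hence a multiple of $x$. Since $x\cdot\Delta x=-d$, we get $\Delta\xi=-d\xi/R^2$ for fixed $y$. Also $|\nabla\xi|^2\leq(1-\xi^2)/R^2$, because $X$ lies on the sphere. Integration by parts gives
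\[
d\av{\xi^{2j}}\leq(2j-1)\av{\xi^{2j-2}-\xi^{2j}},
\]
so $\av{\xi^{2j}}\leq\av{\xi^{2j-2}}/(1+d/(2j))$. The last assertion follows from Schur's test.
\end{proof}

\begin{lemma}\label{lem:binomial}
We have $J\lesssim1+\kappa\lesssim dN^{2/d}$. If $\log N\leq3d$, there is an integer $k\gtrsim1+\kappa$ with $\binom{2d+2k-2}{2k-2}\leq N$.
\end{lemma}

\begin{proof}
See Section \ref{sec:proof-binomial}.
\end{proof}

\begin{lemma}\label{lem:projection}
There is an orthogonal projection $\Pi$ of rank at most $N$ such that $\tr(\Pi\circ G_t)\geq1-Cmt/(1+\kappa)$ for all $t>0$.
\end{lemma}

\begin{proof}
Partition $X$ into cells, each lying within distance $r$ of a center. Let $\Pi$ project onto the functions that are polynomials of degree less than $k$ on each cell. We have $G_t(x,y)=\E e^{i\zeta\cdot(x-y)}$, where $\zeta$ is a centered Gaussian vector with covariance $2tI$. So $1-\tr(\Pi\circ G_t)$ is the expected squared distance from $e^{i\zeta\cdot x}$ to the range of $\Pi$. Taylor's formula at the centers bounds it by
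\[
\frac{(2k-1)!!\,(2tr^2)^k}{k!^2}\leq\Bigl(\frac{4etr^2}k\Bigr)^k .
\]
As it is also at most $1$, it is at most $4etr^2/k$. It remains to achieve $r^2/k\lesssim m/(1+\kappa)$ with rank at most $N$.

If $\log N\leq3d$, take a single cell, $r=\sqrt m$, and $k$ from Lemma \ref{lem:binomial}. Otherwise, take $k=d$, $r=16\pi\sqrt m\,N^{-1/d}$, and the Voronoi cells of a maximal $r$-separated set. By Lemma \ref{lem:geometry} there are at most $1/V(r/2)\leq16^{-d}N$ cells, and each contributes at most $16^d$ to the rank.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grass}}

We first show that
\begin{equation}\label{eq:tau-grass}
\tau_N\asymp(1+\kappa)/m .
\end{equation}
Averaging Lemma \ref{lem:projection} gives $\|g_t\|_{(N)}\geq1-Cmt/(1+\kappa)$, which proves the lower bound. For the upper bound, choose an absolute integer $C_0$ such that $B_{C_0J}\geq4B_J\geq4N$; this is possible because $d\geq1$. With $w=2R^2t$, we have $g_t=\sum_jw^j(1+w)^{-j-1}\xi^j$. Lemma \ref{lem:geometry}(c) then gives $\|g_t\|_{(N)}\leq2C_0J/w+1/4$. Hence $\tau_N\lesssim J/m$, and \eqref{eq:tau-grass} follows from Lemma \ref{lem:binomial}.

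Together with \eqref{eq:Y} and \eqref{eq:Yneg}, this proves the theorem for $s\leq s_0$. For $s>s_0$, by Theorem \ref{thm:riesz} it suffices to show that
\begin{equation}\label{eq:T-grass}
C^{-1-s}\frac d{d-s}\Lambda_s^\gamma\leq T_s(N)\leq C^{1+s}\frac d{d-s}\Lambda_s^\gamma .
\end{equation}

\emph{Upper bound.} We have $K_s=(2R^2)^{-\gamma}\sum_j\alpha_j\xi^j$ and $\alpha_{2j}+\alpha_{2j+1}\leq2e^\gamma\alpha_j$. By Lemma \ref{lem:geometry}(c),
\[
T_s(N)\leq2e^\gamma(2R^2)^{-\gamma}\Bigl(\sum_{j<J}\alpha_j+N\sum_{j\geq J}\frac{\alpha_j}{B_j}\Bigr).
\]
Let $H=\sum_{j\leq J}\alpha_j=\alpha_J(J+\gamma)/\gamma$. The second sum telescopes, since
\[
(d-s)\frac{\alpha_j}{B_j}=(2j+d)\frac{\alpha_j}{B_j}-(2j+2+d)\frac{\alpha_{j+1}}{B_{j+1}}.
\]
Therefore
\[
N\sum_{j\geq J}\frac{\alpha_j}{B_j}\leq\frac{2J+d}{d-s}\alpha_J\leq\frac d{d-s}H .
\]
With $z=J/(J+1+\gamma)$, we have $H\leq z^{-J}(1-z)^{-\gamma}\leq e^{1+\gamma}(1+J/(1+\gamma))^\gamma$. As $J\lesssim1+\kappa$, the upper bound in \eqref{eq:T-grass} follows.

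\emph{Lower bound.} Clearly $T_s(N)\geq W_s\geq m^{-\gamma}$. Moreover, $K_s=\Gamma(\gamma)^{-1}\int_0^\infty G_tt^{\gamma-1}\dd t$, so Lemma \ref{lem:projection} gives
\[
T_s(N)\geq\tr(\Pi\circ K_s)\geq\frac{(c(1+\kappa)/m)^\gamma}{2\Gamma(1+\gamma)}.
\]
Since $\Gamma(1+\gamma)\leq(1+\gamma)^\gamma$, we obtain $T_s(N)\geq C^{-1-s}\Lambda_s^\gamma$. This suffices if $s\leq d-1/2$, because then $d/(d-s)\leq1+2s$.

Let $s>d-1/2$. The kernel $\xi^{2J}$ is nonnegative, has trace $1$ and has norm at most $1/N$. It is at least $1/2$ when $|x-y|<\rho$, where $\rho=R/\sqrt{2J}\gtrsim\sqrt{m/d}\,N^{-1/d}$. By Lemmas \ref{lem:kernels}(b) and \ref{lem:geometry}(a),
\[
T_s(N)\geq N\av{\xi^{2J}K_s}\geq\frac N2\,\frac d{d-s}\Bigl(\frac2{\pi\sqrt m}\Bigr)^d\rho^{d-s}\geq c^d\frac d{d-s}\Bigl(\frac{N^{2/d}}m\Bigr)^\gamma .
\]
Here $d<1+s$, so $\Lambda_s\lesssim N^{2/d}/m$, and \eqref{eq:T-grass} is proved. \qed

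\begin{remark}\label{rem:fixed}
Let $X$ be any fixed homogeneous manifold, and allow constants to depend on $X$ and $s$. Then $\|G_t\|_{(N)}\leq\min(1,N\av{G_t})\leq\min(1,CNt^{-d/2})$. The proof of Lemma \ref{lem:projection} with $k=1$ gives $\tr(\Pi\circ G_t)\geq1-CtN^{-2/d}$. Integrating in $t$, we get $\tau_N\asymp N^{2/d}$, and $T_s(N)\asymp N^{s/d}$ for $s>0$. With \eqref{eq:Y} and \eqref{eq:Yneg}, this recovers \eqref{eq:known}.
\end{remark}

\begin{remark}\label{rem:dpp}
Consider a random $N$-point configuration on $\Gr_{m,n}(\F)$ whose pair intensity $\rho_2$ with respect to $\sigma\otimes\sigma$ is at most $N^2$. This covers jittered sampling and all determinantal projection processes of constant intensity. Lemma \ref{lem:geometry}(c) with $j=\lceil dR^2/r^2\rceil$, together with \eqref{eq:B} below, gives $V(r)\leq(Cr/\sqrt m)^d$. So the probability density $(N^2-\rho_2)/N$ assigns mass at most $N(Cr/\sqrt m)^d$ to $\{|x-y|<r\}$. Integrating $K_0$ against it shows that the expected logarithmic energy is at least
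\[
W_0N^2-\frac1dN\log N+\frac12N\log m-CN .
\]
Since $d\asymp mn$, this exceeds \eqref{eq:largeN} by at least $\frac12N\log d-CN$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:sampling}}\label{sec:proof-sampling}

We use two known results. First, the vertices of a finite connected graph can be ordered so that consecutive vertices are at graph distance at most $3$ \cite{Kar}. The second is the covariance bound for the Gram--Schmidt walk design, with design parameter $1/(1+\eta)$.

\begin{theorem}[{\cite[Section 6]{HSSZ}}]\label{thm:GS}
Let $w_1,\dots,w_k\in\R^M$ have norm at most $\varrho$, and let $\eta>0$. There is a randomized algorithm producing signs $z\in\{-1,1\}^k$ with
\[
\E z=0,\qquad \operatorname{Cov}(z)\preceq(1+\eta)I,\qquad \operatorname{Cov}\Bigl(\sum_pz_pw_p\Bigr)\preceq(1+\eta^{-1})\varrho^2I .
\]
\end{theorem}

Take a maximal $2r$-separated subset of $X$. Its Voronoi cells have measure at least $1/N$ and lie within $2r$ of their centers. Joining centers at distance at most $4r$ gives a connected graph. We may therefore order the cells so that consecutive centers are at distance at most $12r$. Cut the total mass, in this order, into $N$ equal parts. Each part meets at most two consecutive cells. We obtain probability measures $\sigma_1,\dots,\sigma_N$ with $\sum_i\sigma_i=N\sigma$, whose supports have diameter at most $16r$. Put $\varrho=16\lambda r$.

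Fix $l_0$ with $2^{l_0}\geq N$. For each $i$, draw a block of $2^{l_0}$ candidates with law $\sigma_i$, all independently. For $l=l_0,\dots,1$, when each block has $2^l$ survivors, split every block into pairs $(y_p,y_p')$. Apply Theorem \ref{thm:GS} with $\eta=2^{-l}$ to the vectors $v(y_p)-v(y_p')$ of all blocks together. Keep $y_p$ if $z_p=1$, and $y_p'$ otherwise. Let $x_i$ be the last survivor of block $i$.

For $p\neq q$, the corresponding $2\times2$ submatrix of $\operatorname{Cov}(z)$ shows that $|\E z_pz_q|\leq2^{-l}$. Hence, given the candidates, two of them from different blocks both survive to the end with probability at most $\prod_{l=1}^{l_0}\frac{1+2^{-l}}4\leq3\cdot4^{-l_0}$. This proves (a).

Let $\nu_l(\varphi)$ be $2^{-l}$ times the sum of $\varphi$ over all survivors, when there are $2^l$ in each block. As $l$ decreases, this is a martingale with mean $N\int\varphi\dd\sigma$ and increments
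\[
\nu_{l-1}(\varphi)-\nu_l(\varphi)=2^{-l}\sum_pz_p\bigl(\varphi(y_p)-\varphi(y_p')\bigr).
\]
The conditional second moment of this increment is at most $3\cdot2^{-l}\nu_l(\varphi^2)$, and the variance of $\nu_{l_0}(\varphi)$ is at most $2^{-l_0}N\int\varphi^2\dd\sigma$. Summing proves (b). In the same way, the last bound of Theorem \ref{thm:GS} gives
\[
\E|\nu_0(v)|^2\leq2^{-l_0}N\varrho^2+\sum_{l\geq1}4^{-l}(1+2^l)M\varrho^2\leq3M\varrho^2,
\]
which is (c). \qed

\subsection{Proof of Lemma \ref{lem:binomial}}\label{sec:proof-binomial}

The bound $1+\kappa\lesssim dN^{2/d}$ is immediate. Put $x=d/\log N$ and $y=\log N/\log(2+x)$, so that $\kappa\asymp y$ when $x\geq1/3$. Bounding each factor of $B_j$ by the last one, or using $\log(1+z)\geq z/(1+z)$ and comparing with an integral, we get respectively
\begin{equation}\label{eq:B}
B_j\geq\Bigl(1+\frac d{2j}\Bigr)^j,\qquad B_j\geq\Bigl(1+\frac{2j}{d+2}\Bigr)^{d/2}.
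\end{equation}
The first bound increases with $j$. Its logarithm at $j=2y$ is $2y\log(1+\frac x4\log(2+x))$, which exceeds $\log N$ when $x$ is larger than an absolute constant. In that case $J\leq\lceil2y\rceil\lesssim1+\kappa$. For the remaining $x$, the second bound gives $J\leq1+\frac32d(N^{2/d}-1)\lesssim1+\kappa$.

Finally, $\binom{2d+2j}{2j}\leq(e(1+d/j))^{2j}$, and the right-hand side increases with $j$. At $j=cy$, with $c<1$, we have $1+d/j\leq(2+x)^2/c$. The logarithm of the right-hand side is then at most $2cy(\log(e/c)+2\log(2+x))$, which is at most $\log N$ for a small absolute $c$. We take $k=\lfloor cy\rfloor+1$. \qed

\end{document}
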